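\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}

\title{The gaps between the highest points of the two-dimensional discrete Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the tails of the gaps between the largest values of the discrete Gaussian free field in a square. We first show that the top gap exceeds $w$ with probability $(C+o(1))\,w^{-4}\e^{-w^2/2}$, which answers a question of Ding and Zeitouni \cite{DZ}. For the $k$-th gap, the probability is asymptotic to $C_k\,w^{-\gamma_k}\exp(-\lceil 2\sqrt k\,\rceil w^2/4)$, where $\gamma_k$ is an explicit integer coming from an isoperimetric problem. We then show that this formula holds uniformly in $k$ up to a factor $\e^{O(\sqrt k)}$. Hence a gap of fixed size below the $k$ highest points has a cost of order $\sqrt k$, whereas its cost is of order $k$ for a Poisson process.
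\end{abstract}

\section{Introduction}

\subsection{Overview}

The two-dimensional discrete Gaussian free field (DGFF) is a random surface in which each height, given all the others, is the average of its four neighbours plus a standard Gaussian variable. Together with the branching Brownian motion (BBM), it is the basic example of a log-correlated field. Its centered maximum is tight \cite{BZ} and converges in law \cite{BDZ}. Biskup and Louidor \cite{BL16,BL18} proved that its extreme values converge to a Poisson process with exponential intensity, translated by a random amount, in which each atom is replaced by an independent cluster. The same structure had been found for the BBM in \cite{ABBS,ABK}.

The gaps between consecutive extreme values do not feel the random translation, so they isolate the effect of the clusters. Without clusters, the $k$-th gap would be an exponential variable with rate proportional to $k$. With clusters, its law depends on the model; see Cao, Fyodorov and Le Doussal \cite{CFL} for a study by the replica method. For the BBM, the exponential rate of decay of the tail of the top gap was predicted by Brunet and Derrida \cite{BD} and established by Cortines, Hartung and Louidor \cite{CHL}. Berestycki et al.\ \cite{BBGMRR} then found the exact equivalent, which is $Cw^{3/\sqrt2}\e^{-(2+\sqrt2)w}$ in the standard binary case.

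For the DGFF, Ding and Zeitouni \cite[Theorem 1.3]{DZ} proved that the top gap $\Gamma_1$ satisfies
\begin{equation}\label{DZbound}
c\,\e^{-Cw^2}\le \p(\Gamma_1\ge w)\le C\e^{-cw^2},
\end{equation}
and asked whether this can be improved to a precise Gaussian tail estimate as $w\to\infty$. We are not aware of any later progress on this question, nor of tail asymptotics for the other gaps. In this paper we find the exact equivalent for every gap. The mechanism is geometric: to create a large gap below the $k$ highest points, the field lifts a set of $k$ sites, and pays for each edge leaving this set. The Gaussian rate is therefore given by a minimal perimeter, and the polynomial correction turns out to count the corners of the optimal shapes.

The results on the BBM rely on a description of the cluster along a spine \cite{CHL} or on the F-KPP equation \cite{BBGMRR}. We start instead from the idea behind \eqref{DZbound} in \cite{DZ}, which is to lower the maximum and compare densities. Applied to $k$ sites, it expresses the tail exactly as a Laplace transform of the flux of the field out of its $k$ highest points. The work is then to estimate this Laplace transform, uniformly in the size of the box and in $k$.

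\subsection{Model and results}

Let $V\subset\Z^2$ be finite and let $\psi$ be a bounded function on $\Z^2\setminus V$. We write $\p_V^\psi$ for the law of the field $h=(h_x)_{x\in\Z^2}$ which equals $\psi$ outside $V$ and has on $\R^V$ a density proportional to $\e^{-\cH(h)}$, where
\[
\cH(h):=\frac18\sum_{\{x,y\}}(h_x-h_y)^2
\]
and the sum runs over the nearest-neighbour edges meeting $V$. Its mean is the harmonic extension of $\psi$, and its covariance is the Green function $G_V$ of the simple random walk killed outside $V$. Given $h$ outside a subset $U\subset V$, the field has law $\p_U^h$; this is the Gibbs--Markov property. The DGFF in $V_N:=\{1,\dots,N-1\}^2$ has law $\p:=\p^0_{V_N}$. This is the normalization of \cite{BL18,DZ}.

Let $M_1\ge M_2\ge\cdots$ be the largest values of $(h_x)_{x\in\Z^2}$. As in \cite{DZ}, the boundary zeros are counted. We study
\[
\Gamma_k:=M_k-M_{k+1},\qquad k\ge1,
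\]
omitting $N$ from the notation. When $\Gamma_k>0$, the set $T_k$ of the $k$ highest sites is well defined and is contained in $V_N$.

For a finite set $S\subset\Z^2$, a \emph{boundary edge} is an edge with exactly one endpoint in $S$. Let $p(S)$ be the number of boundary edges, $B(S)$ the set of their endpoints, and $b(S):=|B(S)|$. Harary and Harborth \cite{HH} showed that the minimum of $p(S)$ over sets of $k$ sites is
\[
p_k:=2\lceil 2\sqrt k\,\rceil .
\]
Among the sets of $k$ sites with perimeter $p_k$, consider those for which $b$ is smallest, and let $\mathcal A_k$ be the collection of these sets up to translation. We will see that they satisfy $b=\gamma_k+1$, where $\gamma_1:=4$ and, for $k\ge2$,
\begin{equation}\label{gamma}
\gamma_k:=2p_k-5-2\kappa_k,\qquad
\kappa_k:=\max\Big\{\kappa\ge0:\ \sum_{i=1}^{\kappa}\Big\lceil\frac i4\Big\rceil\le\Big\lfloor\frac{p_k^2}{16}\Big\rfloor-k\Big\}.
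\end{equation}
The first values of $\gamma_k$ are $4,7,9,11,13,15,15,17,19$. Finally, set
\[
\pi_k(w):=w^{-\gamma_k}\,\e^{-p_kw^2/8}.
\]

\begin{thm}\label{thm1}
Fix $k\ge1$. There exists $C_k\in(0,\infty)$ such that the following holds for every sequence $w_N\to\infty$ with $\log w_N=o(N)$.

(i) As $N\to\infty$,
\[
\p(\Gamma_k>w_N)\sim C_k\,\pi_k(w_N).
\]
In particular, $\p(\Gamma_1>w_N)\sim C_1\,w_N^{-4}\e^{-w_N^2/2}$.

(ii) Conditionally on $\{\Gamma_k>w_N\}$, the set $T_k$, taken up to translation, converges in distribution. The support of the limit is $\mathcal A_k$.
\end{thm}

The constant $C_k$ is expressed through the cluster law of Biskup and Louidor in \eqref{CA} and \eqref{Ck}.

\begin{rem}
Since $w_N$ may grow arbitrarily slowly, Part (i) contains the case where $N\to\infty$ first:
\[
\lim_{w\to\infty}\limsup_{N\to\infty}\big|\p(\Gamma_k>w)/\pi_k(w)-C_k\big|=0.
\]
It also covers gaps much larger than the typical maximum, which is of order $\log N$. Some upper restriction on $w_N$ is necessary, see Remark \ref{corner}.
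\end{rem}

Our second result allows $k$ to grow and does not require $w$ to be large.

\begin{thm}\label{thm2}
There exist $c,C,N_0>0$ such that, whenever $N\ge N_0$, $1\le k\le cN$ and $1\le w\le\e^{cN/\sqrt k}$,
\begin{equation}\label{unif}
\e^{-C\sqrt k}\,\pi_k(w)\le\p(\Gamma_k>w)\le\e^{C\sqrt k}\,\pi_k(w),
\end{equation}
and, for every $j\ge0$,
\begin{equation}\label{droplet}
\p\big(p(T_k)\ge p_k+j\ \big|\ \Gamma_k>w\big)\le\e^{C\sqrt k-jw^2/16}.
\end{equation}
\end{thm}

Thus, for fixed $w\ge1$, the quantity $-\log\p(\Gamma_k>w)$ is of order $\sqrt k$, and on this event the $k$ highest points condense into a set whose perimeter is of order $\sqrt k$.

\subsection{Organization of the paper}

Section \ref{s2} is devoted to Theorem \ref{thm1} and Section \ref{s3} to Theorem \ref{thm2}. The isoperimetric statements are proved in Appendix \ref{a1}, a consequence of the convergence of the extremal process in Appendix \ref{a2}, and two Gaussian estimates in Appendix \ref{a3}. The letters $c,C$ denote positive constants which may change from line to line and are absolute unless stated otherwise. We often use that $p_k\le4\sqrt k+2\le6\sqrt k$ and $\gamma_k<2p_k$.

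\section{Proof of Theorem \ref{thm1}: sharp asymptotics of the gaps}\label{s2}

\subsection{An exact formula for the tail}

For a finite nonempty set $S$, define the event and the \emph{flux}
\[
E_S:=\Big\{\min_S h>\sup_{\Z^2\setminus S}h\Big\},\qquad
F_S(h):=\sum_{x\in S,\ y\notin S,\ x\sim y}(h_x-h_y).
\]
The flux is positive on $E_S$, and the events $E_S$ with $|S|=k$ are disjoint.

\begin{lem}\label{shift}
For $S\subset V_N$ with $|S|=k$ and $w\ge0$,
\[
\p(\Gamma_k>w,\ T_k=S)=\e^{-p(S)w^2/8}\,\E\big[\e^{-wF_S/4};E_S\big].
\]
\end{lem}

\begin{proof}
The event on the left is $\{h-w\ind_S\in E_S\}$. Translate the variable of integration by $w\ind_S$ and use $\cH(h+w\ind_S)=\cH(h)+wF_S(h)/4+p(S)w^2/8$.
\end{proof}

\begin{rem}\label{corner}
Fix $N\ge3$ and take $S=\{(1,1)\}$ and $w\ge1$. If $h_{(1,1)}\in(0,1/w)$, the two neighbouring values in $V_N$ lie in $(-1/w,0)$ and the remaining ones lie in $(-1,0)$, then $E_S$ holds and $F_S\le6/w$. Hence $\p(\Gamma_1>w)\ge c_Nw^{-3}\e^{-w^2/2}$ for some $c_N>0$, and Theorem \ref{thm1} fails if $w_N$ grows too fast.
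\end{rem}

Lemma \ref{shift} shows that sets of minimal perimeter dominate. The facts that we need about them are proved in Appendix \ref{a1}. We call a set \emph{$*$-connected} if it is connected when sites at $\ell^\infty$-distance $1$ are declared adjacent.

\begin{lem}\label{iso}
Let $k\ge1$.

(i) If $|A|=k$ and $p(A)=p_k$, then $B(A)$ is $*$-connected and the $\ell^\infty$-diameter of $A$ is at most $p_k/2-2$. The minimum of $b(A)$ over such sets is $\gamma_k+1$.

(ii) If $|S|=k$ and $p(S)=p_k+j$, then $b(S)-1\ge\gamma_k-C(k^{1/4}\sqrt j+j)$.
\end{lem}

\subsection{The Laplace transform of the flux}\label{flux}

Fix $S$ and write $B=B(S)$, $B^+=B\cap S$ and $B^-=B\setminus S$. For $z\in B^\pm$, set $\varepsilon_z=\pm1$ and let $d_z\ge1$ be the number of boundary edges at $z$. Up to a null set, $E_S$ is the disjoint union over $o\in B^+$ of the events
\[
E_{S,o}:=E_S\cap\Big\{h_o=\min_{B^+}h\Big\}.
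\]
On $E_{S,o}$ we have
\begin{equation}\label{theta}
F_S=\sum_{z\in B\setminus\{o\}}d_z\theta_z,\qquad\text{where }\theta_z:=\varepsilon_z(h_z-h_o)\ge0 .
\end{equation}
A small flux therefore imposes $b(S)-1$ constraints. The next lemma turns this into a bound which does not depend on the domain or on the boundary condition.

\begin{lem}\label{laplace}
Let $\varnothing\ne S\subset V$, $n:=|B(S)\cap V|$ and $\lambda>2$. For every boundary condition $\psi$,
\[
\E_V^\psi\big[\e^{-\lambda F_S};E_S\big]\le\e^{2p(S)}(\lambda-2)^{1-n}\,\p_V^\psi(E_S).
\]
\end{lem}

\begin{proof}
Write $p=p(S)$ and $F=F_S$. For $h\in E_S$ and $z\in B$, let $F_z(h)$ be the sum of $|h_z-h_y|$ over the boundary edges $\{z,y\}$, so that $\sum_{z\in B}F_z=2F$. We claim that every neighbour $y$ of $z$ satisfies $\varepsilon_z(h_z-h_y)\le F_z(h)$. This is clear if $\{z,y\}$ is a boundary edge. Otherwise, pick a boundary edge $\{z,z'\}$. Since $y$ is on the same side of the boundary as $z$, we have $\varepsilon_z(h_y-h_{z'})>0$, and so $\varepsilon_z(h_z-h_y)<\varepsilon_z(h_z-h_{z'})\le F_z(h)$. Averaging over $y$ gives
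\begin{equation}\label{deriv}
\varepsilon_z\,\frac{\partial\cH}{\partial h_z}(h)\le F_z(h),\qquad h\in E_S,\ z\in B\cap V.
\end{equation}

Fix $o\in B^+$ and let $B':=(B\cap V)\setminus\{o\}$. For $h\in E_{S,o}$ and $\sigma\in[0,1]^{B'}$, set
\[
h^\sigma:=h+\sum_{z\in B'}\varepsilon_z\sigma_z\ind_{\{z\}}.
\]
For $s\in[0,1]$, the field $h^{s\sigma}$ belongs to $E_{S,o}$ and $F(h^{s\sigma})\le F(h)+2ps$. Integrating \eqref{deriv} along this segment yields $\cH(h^\sigma)\le\cH(h)+2F(h)+2p$. We average over $\sigma$ and use \eqref{theta} to get
\[
\int_{E_{S,o}}\e^{-\cH(h)-\lambda F(h)}\,\dd h\le
\e^{2p}\int_{E_{S,o}}\int_{[0,1]^{B'}}\e^{-\cH(h^\sigma)}\,\e^{-(\lambda-2)\sum_{z\in B'}\theta_z(h)}\,\dd\sigma\,\dd h .
\]
Since $\theta_z(h)=\theta_z(h^\sigma)-\sigma_z$, the map $(h,\sigma)\mapsto(h^\sigma,(\theta_z(h))_{z\in B'})$ is a linear bijection of $\R^V\times\R^{B'}$ with determinant $\pm1$. It sends the domain of integration into $E_{S,o}\times\R_+^{B'}$. The right-hand side is thus at most
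\[
\e^{2p}(\lambda-2)^{1-n}\int_{E_{S,o}}\e^{-\cH(h)}\,\dd h,
\]
and it remains to sum over $o$.
\end{proof}

\subsection{The field seen from its maximum}

Set $\alpha:=\sqrt{2\pi}$ and $m_N:=2\sqrt{2/\pi}\,(\log N-\frac38\log\log N)$. By \cite{BZ}, the sequence $M_1-m_N$ is tight. Call $x\in V_N$ a \emph{local maximum} if $h_x\ge h_y$ whenever $|y-x|\le\sqrt N$. We use the two following results.

\begin{prop}[Biskup and Louidor {\cite[Theorem 1.1]{BL16}, \cite[Theorem 2.1]{BL18}}]\label{BL}
There are a random measure $Z$ on $(0,1)^2$, with a.s.\ positive and finite mass, and a probability measure $\nu$ on $[0,\infty)^{\Z^2}$, such that
\[
\sum_{x\text{ local maximum}}\delta_{x/N}\otimes\delta_{h_x-m_N}\otimes\delta_{(h_x-h_{x+z})_{z\in\Z^2}}
\]
converges in law to a Cox process with intensity $Z(\dd x)\otimes\e^{-\alpha t}\dd t\otimes\nu(\dd\phi)$. The convergence is vague after projection on finitely many coordinates of $\phi$, and the process of the first two components converges vaguely on $[0,1]^2\times\R$.
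\end{prop}

\begin{prop}[Ding and Zeitouni {\cite[Theorem 1.1]{DZ}}]\label{sep}
For every $\lambda>0$,
\[
\lim_{r\to\infty}\limsup_{N\to\infty}\p\big(\exists x,y\in V_N:\ r\le|x-y|\le N/r,\ h_x\wedge h_y\ge m_N-\lambda\big)=0.
\]
\end{prop}

Let $x^*$ be the location of the maximum. It is a.s.\ unique on the event $\{M_1>0\}$, whose probability tends to one, and all events involving $x^*$ are understood to be intersected with $\{M_1>0\}$. Set $\phi^N_z:=h_{x^*}-h_{x^*+z}$. Let $\phi$ have law $\nu$ and let $\tau$ be an independent exponential variable with rate $\alpha$. The following consequence of the two propositions is proved in Appendix \ref{a2}.

\begin{lem}\label{top}
The point $x^*/N$ converges in law to a random point of the open square $(0,1)^2$. Moreover, for every finite set $\Lambda\ni0$,
\[
\Big(\phi^N,\ \min_{z\notin\Lambda}\phi^N_z\Big)\xrightarrow[N\to\infty]{\mathrm{(d)}}\Big(\phi,\ \tau\wedge\inf_{z\notin\Lambda}\phi_z\Big)
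\]
in the product topology.
\end{lem}

To discard the influence of the boundary of $V_N$, we need a rough bound, proved in Appendix \ref{a3}.

\begin{lem}\label{low}
There exists $c_0>0$ such that $\p(M_k<1)\le C\e^{-c_0N}$ for all $k\le c_0N$.
\end{lem}

\subsection{The contribution of one shape}

Fix a finite nonempty set $A$, on which the constants of this subsection may depend. Write $B=B(A)$, $b=b(A)$ and
\[
U_N(A,w):=\sum_{x:\ x+A\subset V_N}\E\big[\e^{-wF_{x+A}/4};E_{x+A}\big].
\]
Let $\Lambda:=A\cup B$, and let $\partial\Lambda$ be the set of sites outside $\Lambda$ with a neighbour in $\Lambda$. For $\eta\in\R_+^{\partial\Lambda}$, let $\p_\eta$ be the law of the field in $\Lambda$ with boundary condition $-\eta$ on $\partial\Lambda$ and $0$ on the rest of $\Z^2\setminus\Lambda$. Denote its density on $\R^\Lambda=\R^B\times\R^{A\setminus B}$ by $\rho_\eta$, and define
\begin{align*}
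\Psi(\eta)&:=\p_\eta\Big(\max_Ah>0\vee\max_{\Lambda\setminus A}h\Big),\\
\Phi(\eta)&:=\frac{p(A)}4\prod_{z\in B}\frac4{d_z}\ \int_0^\infty\!\int_{(t,\infty)^{A\setminus B}}\rho_\eta(t\ind_B,y)\,\dd y\,\dd t .
\end{align*}
There is no integration in $y$ if $A\subset B$. Both functions are continuous and strictly positive.

\begin{prop}\label{shape}
If $w_N\to\infty$ and $\log w_N=o(N)$, then $w_N^{b-1}U_N(A,w_N)$ converges to
\begin{equation}\label{CA}
C(A):=\sum_{a\in A}\E\bigg[\frac{\Phi(\eta^{(a)})}{\Psi(\eta^{(a)})}\bigg]\in(0,\infty),
\qquad\text{where }\ \eta^{(a)}_z:=\phi_{z-a}-\Big(\tau\wedge\inf_{y\notin\Lambda-a}\phi_y\Big).
\end{equation}
\end{prop}

\begin{proof}
We first study the finite-dimensional integral
\[
\Phi_w(\eta):=w^{b-1}\,\E_\eta\big[\e^{-wF_A/4};E_A\big].
\]
Since $\p_\eta(E_A)\le\Psi(\eta)$, Lemma \ref{laplace} with $V=\Lambda$ and $\lambda=w/4$ gives
\begin{equation}\label{dom}
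\Phi_w(\eta)\le C\,\Psi(\eta),\qquad w\ge16,\ \eta\in\R_+^{\partial\Lambda}.
\end{equation}
On $E_{A,o}$, use the coordinates $h_o=t$, $h_z=t+\varepsilon_zs_z/w$ for $z\in B\setminus\{o\}$, and $h_z=y_z$ for $z\in A\setminus B$. The Jacobian is $w^{1-b}$, we have $wF_A=\sum_zd_zs_z$ by \eqref{theta}, and, up to a null set, $E_{A,o}$ is described by
\[
t>0,\qquad s_z>0\ \ (z\in B\setminus\{o\}),\qquad y_z>0\vee\Big(t-\frac1w\min_{B^-}s\Big)\ \ (z\in A\setminus B).
\]
For $\eta$ in a compact set, $\rho_\eta(h)\le C\e^{-c(t^2+|y|^2)}$, so dominated convergence applies as $w\to\infty$. The integrals in $s$, summed over $o$, give
\[
\sum_{o\in B^+}\ \prod_{z\in B\setminus\{o\}}\frac4{d_z}=\frac{p(A)}4\prod_{z\in B}\frac4{d_z}.
\]
Therefore
\begin{equation}\label{cont}
\Phi_{w_n}(\eta_n)\to\Phi(\eta)\qquad\text{whenever }w_n\to\infty\text{ and }\eta_n\to\eta.
\end{equation}

We return to the field in $V_N$ and write $w=w_N$ and $k=|A|$. If $x+A\subset V_N$ but $x+\Lambda\not\subset V_N$, some boundary edge of $x+A$ ends at a site where $h=0$, so $F_{x+A}\ge M_k$ on $E_{x+A}$. By disjointness and Lemma \ref{low}, these $x$ contribute at most $\e^{-w/4}+C\e^{-c_0N}$ to $U_N(A,w)$. This is $o(w^{1-b})$ because $\log w=o(N)$.

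If $x+\Lambda\subset V_N$, let $u_x$ be the maximum of $h$ outside $x+\Lambda$, and set $\eta^x_z:=u_x-h_{x+z}\ge0$ for $z\in\partial\Lambda$. Given the field outside $x+\Lambda$, the vector $(h_{x+z}-u_x)_{z\in\Lambda}$ has density $\rho_{\eta^x}$. In particular, $\Psi(\eta^x)$ is the conditional probability that $x^*\in x+A$. Summing over these $x$, we obtain
\begin{align*}
w^{b-1}U_N(A,w)+o(1)&=\sum_x\E\big[\Phi_w(\eta^x)\big]
=\sum_x\E\bigg[\frac{\Phi_w(\eta^x)}{\Psi(\eta^x)};\ x^*\in x+A\bigg]\\
&=\sum_{a\in A}\E\bigg[\frac{\Phi_w(\eta^{x^*-a})}{\Psi(\eta^{x^*-a})};\ x^*-a+\Lambda\subset V_N\bigg].
\end{align*}
Now $\eta^{x^*-a}_z=\phi^N_{z-a}-\min_{y\notin\Lambda-a}\phi^N_y$. By Lemma \ref{top}, this vector converges in law to $\eta^{(a)}$, and the probability of the last event tends to one. The ratios converge in law by \eqref{cont} and are bounded by \eqref{dom}, so their expectations converge. The limit is positive and finite since $0<\Phi/\Psi\le C$.
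\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{shift} and disjointness,
\[
\p\big(\Gamma_k>w_N,\ p(T_k)>p_k\big)\le\e^{-(p_k+1)w_N^2/8}=o(\pi_k(w_N)).
\]
By Lemma \ref{iso}, there are finitely many sets $A$ of $k$ sites with $p(A)=p_k$, up to translation. For each of them, Lemma \ref{shift} and Proposition \ref{shape} give
\[
\p\big(\Gamma_k>w_N,\ T_k\text{ is a translate of }A\big)\sim C(A)\,w_N^{1-b(A)}\e^{-p_kw_N^2/8}.
\]
We have $b(A)-1\ge\gamma_k$, with equality exactly when $A\in\mathcal A_k$. This proves Part (i) with
\begin{equation}\label{Ck}
C_k=\sum_{A\in\mathcal A_k}C(A),
\end{equation}
and Part (ii) with the limiting weights $C(A)/C_k$, $A\in\mathcal A_k$.
\end{proof}

\section{Proof of Theorem \ref{thm2}: the cost of a gap is of surface order}\label{s3}

The upper bound combines Lemma \ref{laplace} with Lemma \ref{iso}. For the lower bound, we find a box of side of order $\sqrt k$ whose boundary values are not too far below the maximum, and we plant an optimal shape inside it. Throughout the section, $N$, $k$ and $w$ are as in Theorem \ref{thm2}, with $c=c_0/12$.

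\subsection{The upper bound}

\begin{prop}\label{upper}
For every $j\ge0$,
\[
\p\big(\Gamma_k>w,\ p(T_k)\ge p_k+j\big)\le\e^{C\sqrt k-jw^2/16}\,\pi_k(w).
\]
\end{prop}

\begin{proof}
Let $S\subset V_N$ have $k$ sites and perimeter $p_k+i$, and suppose first that $w\ge32$. Put $q:=|B(S)\setminus V_N|$. On $E_S\cap\{M_k\ge1\}$ we have $F_S\ge q$, hence $\e^{-wF_S/4}\le(16/w)^q\,\e^{-wF_S/8}$. Lemma \ref{laplace} with $\lambda=w/8$ gives
\[
\E\big[\e^{-wF_S/4};E_S,\ M_k\ge1\big]\le\e^{2p(S)}(16/w)^{b(S)-1}\,\p(E_S).
\]
We now use $b(S)\le2p(S)$, Part (ii) of Lemma \ref{iso}, and $k^{1/4}\sqrt i\log w\le\sqrt k+i(\log w)^2$. The right-hand side is then at most $w^{-\gamma_k}\e^{C\sqrt k+Ci(\log w)^2}\,\p(E_S)$. Consequently, for $w$ larger than an absolute constant $w_0$,
\begin{equation}\label{oneS}
\e^{-p(S)w^2/8}\,\E\big[\e^{-wF_S/4};E_S,\ M_k\ge1\big]\le\e^{C\sqrt k-iw^2/16}\,\pi_k(w)\,\p(E_S).
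\end{equation}
This also holds for $1\le w\le w_0$, because $F_S\ge0$ on $E_S$ and $w_0^{\gamma_k}\le\e^{C\sqrt k}$.

Sum \eqref{oneS} over all $S$ with $i\ge j$. By Lemma \ref{shift} and disjointness, the probability in the statement is at most
\[
\e^{C\sqrt k-jw^2/16}\,\pi_k(w)+\e^{-(p_k+j)w^2/8}\,\p(M_k<1).
\]
Since $\gamma_k\log w\le12\sqrt k\log w\le c_0N$, Lemma \ref{low} gives $\p(M_k<1)\le Cw^{-\gamma_k}$, and the result follows.
\end{proof}

\subsection{A favourable box}

Let $Q_r:=[-r,r]^2\cap\Z^2$, $L:=p_k/2\ge2$ and $Q:=Q_{3L}$. Recall that $G_Q(0,0)\le C\log L$. When $x+Q\subset V_N$, let $\bar u_x$ be the maximum of $h$ outside $x+Q$, and let $\bar h_x$ be the conditional expectation of $h_x$ given the field outside $x+Q$.

\begin{lem}\label{box}
There are absolute constants $\lambda_0$ and $N_0$ such that, for $N\ge N_0$ and with $K:=\lambda_0G_Q(0,0)$,
\[
\sum_{x:\ x+Q\subset V_N}\p\big(\bar u_x-\bar h_x\le K\big)\ge\frac12 .
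\]
\end{lem}

\begin{proof}
Let $D_x:=h_x-\frac14\sum_{y\sim x}h_y$. By Lemma \ref{top}, the variables $D_{x^*}$ are tight, so we may choose $\lambda_0$ with $\p(D_{x^*}\ge\lambda_0)\le1/8$ for all $N$. As $L\le C\sqrt N$, the same lemma gives $\p(x^*+Q\subset V_N)\ge3/4$ for $N\ge N_0$.

Fix $x$ with $x+Q\subset V_N$, and condition on $h_x$ and on the field outside $x+Q$. The conditional mean of $h_{x+z}$ is a function of $z$ harmonic in $Q$, plus $(h_x-\bar h_x)G_Q(0,z)/G_Q(0,0)$. Hence $D_x$ is conditionally Gaussian with mean $(h_x-\bar h_x)/G_Q(0,0)$. On $\{h_x-\bar h_x>K\}$, it exceeds $\lambda_0$ with conditional probability at least $1/2$.

The events $\{x^*=x\}$ and $\{D_x\ge\lambda_0\}$ are both decreasing in the remaining coordinates, whose conditional covariances are nonnegative. By Pitt's theorem \cite{Pitt}, these events are conditionally positively correlated. Thus
\[
\p\big(x^*=x,\ h_x-\bar h_x>K\big)\le2\,\p\big(x^*=x,\ D_x\ge\lambda_0\big).
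\]
Summing over $x$ shows that $\p(x^*+Q\subset V_N,\ h_{x^*}-\bar h_{x^*}\le K)\ge1/2$. Since $\bar u_{x^*}\le h_{x^*}$, this probability is bounded by the sum in the statement.
\end{proof}

\subsection{Planting an optimal shape}

We need to know that positivity has a cost of surface order. For a box this is classical, see Deuschel \cite{Deu}. The version below is proved in Appendix \ref{a3}.

\begin{lem}\label{wall}
Let $B\subset Q_L$ be $*$-connected with at most $4L$ sites, and let $W:=Q\setminus B$. Then $\p_W^0(h>0\text{ on }W)\ge\e^{-CL}$.
\end{lem}

Fix $A\in\mathcal A_k$, placed so that $0\in A$. By Lemma \ref{iso}, the set $B=B(A)$ is $*$-connected, $A\cup B\subset Q_L$, and $b:=|B|=\gamma_k+1\le4L$.

\begin{prop}\label{plant}
Let $\psi\le0$ be a boundary condition outside $Q$ whose harmonic extension $H$ satisfies $H_0\ge-K$. Then, for $w\ge1$,
\[
\E_Q^\psi\big[\e^{-wF_A/4};E_A\big]\ge\e^{-CL}\,w^{-\gamma_k}.
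\]
\end{prop}

\begin{proof}
We use the notation of Subsection \ref{flux}. Fix $o\in B^+$ and consider
\[
\mathcal U:=\big\{v\in\R^B:\ 1<v_o<2,\ \ 0<\varepsilon_z(v_z-v_o)<1/w\ \text{ for }z\ne o\big\}\subset[0,3]^B.
\]
This set has volume $w^{-\gamma_k}$, and $wF_A\le2p_k=4L$ when $h|_B\in\mathcal U$. It suffices to show that, for every $v\in\mathcal U$, the density of $h|_B$ at $v$ and the conditional probability of $E_A$ given $h|_B=v$ are both at least $\e^{-CL}$.

\emph{The density.} If $\Sigma$ is the covariance matrix of $h|_B$, the density at $v$ is
\[
(2\pi)^{-b/2}(\det\Sigma)^{-1/2}\exp\Big(-\min\big\{\cH(f):\ f=v-H\text{ on }B,\ f=0\text{ outside }Q\big\}\Big).
\]
Order $B$ so that each site after the first is at $\ell^\infty$-distance $1$ from an earlier one. The determinant is the product of the successive conditional variances. The variance of $h_z-h_{z'}$ is four times an effective resistance, hence at most $4|z-z'|_1$. Therefore $\det\Sigma\le8^{b-1}C\log L\le\e^{CL}$.

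To bound the minimum, take $f:=v\ind_B-\chi H$, where $\chi_z:=1\wedge(2-|z|_\infty/L)_+$. We have $\cH(v\ind_B)\le CL$. The function $-H$ is nonnegative and harmonic in $Q_{3L}$, so Harnack's inequality \cite[Section 6.3]{LL} gives $|H|\le CK$ on $Q_{2L}$. On each edge,
\[
(\chi_xH_x-\chi_yH_y)^2=H_xH_y(\chi_x-\chi_y)^2+(H_x-H_y)(\chi_x^2H_x-\chi_y^2H_y).
\]
The last term sums to zero over the edges, because $H$ is harmonic on the support of $\chi$. Hence $\cH(\chi H)\le CK^2\le C(\log L)^2$. It follows that $\cH(f)\le CL$, as required.

\emph{The conditional probability.} Given $h|_B=v$, the field on $W=Q\setminus B$ is the sum of a harmonic function and of a field $g$ with law $\p_W^0$. No edge joins $W^+:=A\setminus B$ to $W^-:=Q\setminus(A\cup B)$, so the restrictions of $g$ to these two sets are independent. On $W^+$, the harmonic function is an average of values on $B^+$, and is at least $v_o$. On $W^-$, it is an average of values on $B^-$ and outside $Q$, and is at most $v_o$. Thus $E_A$ occurs as soon as $g>0$ on $W^+$ and $g<0$ on $W^-$. By independence and symmetry, this has the same probability as $\{g>0\text{ on }W\}$, and Lemma \ref{wall} applies.
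\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For each $x$ with $x+Q\subset V_N$, condition on the field outside $x+Q$. On the event $\{\bar u_x-\bar h_x\le K\}$, Proposition \ref{plant} applies to $h_{x+\cdot}-\bar u_x$. Lemmas \ref{shift} and \ref{box} then give
\[
\p(\Gamma_k>w)\ge\e^{-p_kw^2/8}\sum_{x:\ x+Q\subset V_N}\E\big[\e^{-wF_{x+A}/4};E_{x+A}\big]\ge\frac12\,\e^{-CL}\,\pi_k(w).
\]
This is the lower bound in \eqref{unif}, since $L\le3\sqrt k$. The upper bound is Proposition \ref{upper} with $j=0$. Dividing the estimate of Proposition \ref{upper} by the lower bound gives \eqref{droplet}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Sets of small perimeter}\label{a1}

We prove Lemma \ref{iso}. The description of the minimizers as rectangles with their corners removed is known, see Kurz \cite{Kurz}. We recall the argument because we have to count the corners.

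Let $|S|=k$. Let $I$ and $J$ be the projections of $S$ on the two axes, with cardinalities $a$ and $a'$. We call the $m:=aa'-k$ sites of $(I\times J)\setminus S$ \emph{missing}. Each row or column meeting $S$ contains at least two boundary edges, and exactly two if and only if it meets $S$ in an interval. With $s:=\lceil2\sqrt k\,\rceil$, the inequality $aa'\ge k$ then gives
\begin{equation}\label{proj}
p(S)\ge2(a+a')\ge2s=p_k.
\end{equation}

\begin{proof}[Proof of Part (i)]
Suppose that $S=A$ has perimeter $p_k$. Then $a+a'=s$ and all rows and columns of $A$ are intervals. Moreover,
\begin{equation}\label{few}
m<a\wedge a'.
\end{equation}
Indeed, if for instance $m\ge a$, then $k\le a(a'-1)$ and $2\sqrt k\le s-1$, which is false. By \eqref{few}, $A$ contains a full row and a full column of $I\times J$. Hence $I$ and $J$ are intervals, which gives the bound on the diameter.

The full row and column cut the rectangle $I\times J$ into four quadrants, some possibly empty. In each of them, the missing sites form a Young diagram attached to the corner of the rectangle. The union of the unit squares centered on $A$ is therefore bounded by a simple polygon. Two consecutive unit segments of this polygon cross edges of the same face of $\Z^2$, so $B(A)$ is $*$-connected.

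For $k=1,2,3$, inspection shows that the minimum of $b$ is $5,8,10$, as claimed. Assume now that $k\ge4$. Then $k+1>s$, which forces $a,a'\ge2$. We compute
\[
b(A)=2p_k-\sum_{z\in B(A)}(d_z-1).
\]
Let $\kappa$ be the total number of removable corners of the four diagrams. These are exactly the sites of $B^-$ with $d_z=2$, and the other sites of $B^-$ have $d_z=1$. The polygon has $\kappa$ reflex angles, hence $\kappa+4$ convex angles.

If both horizontal edges at a site $z\in A$ are boundary edges, the row of $z$ has $a-1$ missing sites, and by \eqref{few} there are no others. This row is then the top or the bottom one, the next row is full, and $d_z=3$. The same holds for vertical edges. It follows that the unit square of each $z\in B^+$ carries exactly $d_z-1$ convex angles. Consequently,
\[
b(A)=2p_k-\kappa-(\kappa+4).
\]

It remains to see that the largest possible $\kappa$ is the number $\kappa_k$ of \eqref{gamma}. A Young diagram with $i$ removable corners has at least $1+\dots+i$ sites, with equality for the staircase. Hence
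\[
\sum_{i=1}^\kappa\lceil i/4\rceil\le m\le m^*:=\lfloor s^2/4\rfloor-k,
\]
so $\kappa\le\kappa_k$. Conversely, start from the rectangle with sides $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. Remove from its corners four staircases whose numbers of steps are as equal as possible and sum to $\kappa_k$. Then lengthen the longest row of a nonempty staircase until $m^*$ sites have been removed; this is possible because $\kappa_k\ge1$ when $m^*\ge1$. As in \eqref{few}, $m^*<\lfloor s/2\rfloor$, so the four diagrams remain separated by a full row and a full column. The resulting set has $k$ sites, perimeter $p_k$ and $\kappa=\kappa_k$.
\end{proof}

\begin{proof}[Proof of Part (ii)]
The case $j=0$ is Part (i). If $j\ge1$ and either $k<64$ or $j\ge\sqrt k$, the claim follows from $\gamma_k\le12\sqrt k$. In the remaining case $p(S)\le7\sqrt k$, so \eqref{proj} gives $a,a'\le4\sqrt k$, and therefore $a,a'\ge\sqrt k/4\ge2$. Also,
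\[
m\le\frac{p(S)^2}{16}-k\le\frac{11(j+2)\sqrt k}{16}\le3j\sqrt k .
\]

Consider the set of the leftmost sites of $S$ in each occupied row, and the set of their left neighbours. Doing the same in the other three directions gives four subsets of $B^+$ and four subsets of $B^-$, whose cardinalities add up to $4(a+a')\ge2p_k$. We bound their pairwise intersections.

For opposite directions, the two subsets of $B^-$ are disjoint, and the two subsets of $B^+$ meet only at sites which are alone in their row, or in their column. Such a row has $a-1\ge\sqrt k/8$ missing sites, so there are at most $24j$ such rows, and likewise for columns.

For perpendicular directions, say left and up, suppose that the two subsets of $B^+$, or the two subsets of $B^-$, have $t$ sites in common. These sites belong to $I\times J$ and lie in distinct rows and distinct columns. If $(x,y)$ and $(x',y')$ are two of them with $x<x'$, then $(x,y')$ is missing, since $S$ has no site to the left of $(x',y')$. Distinct pairs give distinct missing sites. Thus $t(t-1)/2\le m$ and $t\le1+\sqrt{2m}$.

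By Bonferroni's inequality, $b(S)\ge2p_k-C(j+k^{1/4}\sqrt j)$, and we conclude with $\gamma_k+1\le2p_k$.
\end{proof}

\subsection{The highest cluster}\label{a2}

\begin{proof}[Proof of Lemma \ref{top}]
Let $y^*$ be the second highest local maximum and $\tau_N:=h_{x^*}-h_{y^*}$. In Proposition \ref{BL}, no atom above a fixed height is lost in the limit, because $M_1-m_N$ is tight and the process of the first two components converges on $[0,1]^2\times\R$ to the projection of the limiting process. The two highest atoms therefore converge in law to those of the Cox process. This gives the statement on $x^*/N$, the tightness of $h_{y^*}-m_N$, and the convergence in law of $(\phi^N,\tau_N)$ to $(\phi,\tau)$.

Fix $\lambda>0$ and $r$ such that $\Lambda\subset\{|z|\le r\}$, and let $N$ be large. Suppose that $h_{y^*}\ge m_N-\lambda$ and that the event of Proposition \ref{sep} does not occur. Let $y$ be the highest site at distance more than $r$ from $x^*$. Since $|y^*-x^*|>\sqrt N$, we have $h_y\ge h_{y^*}$, and therefore $|y-x^*|>N/r>r+\sqrt N$. Hence $y$ is a local maximum, that is, $y=y^*$, and
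\[
\min_{z\notin\Lambda}\phi^N_z=\tau_N\wedge\min_{z\notin\Lambda,\ |z|\le r}\phi^N_z .
\]
The lemma follows by letting $N\to\infty$, then $r\to\infty$, and finally $\lambda\to\infty$.
\end{proof}

\subsection{Auxiliary results}\label{a3}

\begin{proof}[Proof of Lemma \ref{low}]
Let $n:=N-1$ and $X:=(h_{(i,1)})_{1\le i\le n}$. The inverse of its covariance matrix has quadratic form $v\mapsto\min2\cH(f)$, the minimum being over the functions $f$ which vanish outside $V_N$ and equal $v$ on the bottom row. Keeping only the edges below this row shows that it is at least $|v|^2/4$. Extending $v$ by zero shows that it is at most $2|v|^2$. We can therefore write $X=Y+\xi/\sqrt2$ in law, where $\xi$ is a standard Gaussian vector and $Y$ is an independent centered Gaussian vector with covariance at most $4\,\mathrm{Id}$.

We have $\E[\e^{|Y|^2/16}]\le2^{n/2}$, hence $\p(|Y|^2>32n)\le\e^{-n}$. When $|Y|^2\le32n$, at least $n/2$ indices satisfy $Y_i\ge-8$. For each of them, $X_i\ge1$ as soon as $\xi_i\ge9\sqrt2$. By Chernoff's bound for the binomial law, at least $cn$ coordinates of $X$ are at least $1$, except on an event of probability at most $C\e^{-cn}$.
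\end{proof}

\begin{proof}[Proof of Lemma \ref{wall}]
Let $\delta(z)$ be the $\ell^\infty$-distance from $z$ to $\Z^2\setminus W$. For every integer $r\ge1$,
\[
|\{z\in W:\ \delta(z)\le r\}|\le CLr .
\]
This is clear for $r\ge L$. For $r<L$, the layer of width $r$ along the boundary of $Q$ has at most $CLr$ sites, and, by $*$-connectedness, the $r$-neighbourhood of $B$ has at most $(2r+1)^2+2(2r+1)|B|$ sites. Summing over dyadic values of $r$ gives
\begin{equation}\label{sumdelta}
\sum_{z\in W}\delta(z)^{-2}\le CL .
\end{equation}

Let $f:=\beta\log(1+\delta)$, which vanishes outside $W$. By \eqref{sumdelta}, $\cH(f)\le C\beta^2L$. Comparing with the walk killed at a single site of $\Z^2\setminus W$ nearest to $z$ gives $G_W(z,z)\le C\log(1+\delta(z))$, see \cite[Chapter 4]{LL}. For a large absolute constant $\beta$, we thus have
\[
\p_W^0(|h_z|\ge f_z)\le(1+\delta(z))^{-2}\le1/4,\qquad z\in W.
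\]
The Cameron--Martin formula and the symmetry of the field, followed by \v Sid\'ak's inequality \cite{Sidak}, yield
\[
\p_W^0\big(|h-f|<f\text{ on }W\big)\ge\e^{-\cH(f)}\,\p_W^0\big(|h|<f\text{ on }W\big)\ge\e^{-\cH(f)}\prod_{z\in W}\p_W^0(|h_z|<f_z).
\]
The right-hand side is at least $\e^{-CL}$ by \eqref{sumdelta}, and $|h_z-f_z|<f_z$ implies $h_z>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBS} E.~A\"id\'ekon, J.~Berestycki, \'E.~Brunet, and Z.~Shi. Branching Brownian motion seen from its tip. \emph{Probab. Theory Related Fields}, 157:405--451, 2013.

\bibitem{ABK} L.-P.~Arguin, A.~Bovier, and N.~Kistler. The extremal process of branching Brownian motion. \emph{Probab. Theory Related Fields}, 157:535--574, 2013.

\bibitem{BBGMRR} J.~Berestycki, \'E.~Brunet, C.~Graham, L.~Mytnik, J.-M.~Roquejoffre, and L.~Ryzhik. The distance between the two BBM leaders. \emph{Nonlinearity}, 35, 2022. arXiv:2010.10431.

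\bibitem{BL16} M.~Biskup and O.~Louidor. Extreme local extrema of two-dimensional discrete Gaussian free field. \emph{Comm. Math. Phys.}, 345:271--304, 2016.

\bibitem{BL18} M.~Biskup and O.~Louidor. Full extremal process, cluster law and freezing for the two-dimensional discrete Gaussian free field. \emph{Adv. Math.}, 330:589--687, 2018.

\bibitem{BDZ} M.~Bramson, J.~Ding, and O.~Zeitouni. Convergence in law of the maximum of the two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl. Math.}, 69:62--123, 2016.

\bibitem{BZ} M.~Bramson and O.~Zeitouni. Tightness of the recentered maximum of the two-dimensional discrete Gaussian free field. \emph{Comm. Pure Appl. Math.}, 65:1--20, 2012.

\bibitem{BD} \'E.~Brunet and B.~Derrida. A branching random walk seen from the tip. \emph{J. Stat. Phys.}, 143:420--446, 2011.

\bibitem{CFL} X.~Cao, Y.~V.~Fyodorov, and P.~Le~Doussal. One step replica symmetry breaking and extreme order statistics of logarithmic REMs. \emph{SciPost Phys.}, 1:011, 2016.

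\bibitem{CHL} A.~Cortines, L.~Hartung, and O.~Louidor. The structure of extreme level sets in branching Brownian motion. \emph{Ann. Probab.}, 47:2257--2302, 2019.

\bibitem{Deu} J.-D.~Deuschel. Entropic repulsion of the lattice free field, II. The 0-boundary case. \emph{Comm. Math. Phys.}, 181:647--665, 1996.

\bibitem{DZ} J.~Ding and O.~Zeitouni. Extreme values for two-dimensional discrete Gaussian free field. \emph{Ann. Probab.}, 42:1480--1515, 2014.

\bibitem{HH} F.~Harary and H.~Harborth. Extremal animals. \emph{J. Combin. Inform. System Sci.}, 1:1--8, 1976.

\bibitem{Kurz} S.~Kurz. Counting polyominoes with minimum perimeter. \emph{Ars Combin.}, 88:161--174, 2008.

\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{Pitt} L.~D.~Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.}, 10:496--499, 1982.

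\bibitem{Sidak} Z.~\v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.}, 62:626--633, 1967.

\end{thebibliography}

\end{document}
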